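\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rank}{rk}
\def\G{\Gamma}
\def\P{\mathcal P}
\def\J{\mathcal J}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Realisation of torus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed points and invariant 2-spheres of a torus manifold form a
labelled graph, its \emph{torus graph}. We solve the inverse problem in
every dimension. An abstract torus graph comes from a closed smooth torus
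manifold with vanishing odd degree cohomology if and only if it is
orientable and its equivariant cohomology is free. The manifold can be
chosen almost complex for a \emph{GKM-graph}, and simply connected except
in dimension eight, where gauge theory gives an obstruction. Without the
freeness assumption, realising a graph with its faces by an oriented or
stably complex locally standard manifold is equivalent to
\emph{Steenrod's problem} for the associated \emph{simplicial poset}. The
first non-realisable graphs have valence eight and six respectively.
\end{abstract}

\maketitle

\section{Introduction}
Every complete non-singular fan is the fan of a toric variety, and every
Delzant polytope is the moment image of a symplectic toric manifold. These
existence theorems let one pass freely between geometry and combinatorics.
For more general torus actions the combinatorial object is a labelled
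graph, and the corresponding existence question is known as the
\emph{realisation problem}. Guillemin and Zara~\cite{gu-za01} realised
abstract graphs by open manifolds. For closed manifolds with vanishing odd
degree cohomology, Goertsches, Konstantis and Zoller~\cite{g-k-z} solved
the problem in dimension six. Almost complex torus manifolds of dimension
four were treated by Jang~\cite{jang}, and realisation up to equivariant
bordism by Darby~\cite{darb}.

\emph{Torus graphs} were introduced by Maeda, Masuda and
Panov~\cite{m-m-p} to model actions of $T^n$ on $2n$-manifolds. They
attached to such a graph $\G$ a simplicial poset $\P(\G)$, and identified
the equivariant cohomology of $\G$ with the face ring of~$\P(\G)$. Their
constructions lead from manifolds to graphs and from graphs to posets.
They asked which posets occur, and gave a partial answer. Our aim is to go
all the way back, from posets to graphs and from graphs to closed smooth
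manifolds. The first step is elementary and is made in
Section~\ref{sgraph}. Section~\ref{sorbit} reduces the second to the
construction of a manifold with corners.

Our main result is Theorem~\ref{tmain}. It says that $\G$ is the graph of
a torus manifold $M$ with $H^{odd}(M)=0$ if and only if $\G$ is orientable
and $H^*_T(\G)$ is a free $H^*(BT)$-module. Thus the two evident necessary
conditions are sufficient. If $\G$ is a GKM-graph, then $M$ can be chosen
almost complex, so the realisation problem is solved for the
$n$-independent GKM-graphs of valence~$n$. For $n\ne4$ we can also make
$M$ simply connected. The proof combines the characterisation of
Cohen--Macaulay posets from~\cite{m-m-p} with a handle construction,
carried out in Section~\ref{sacyc}.

In Section~\ref{ssteen} we drop the freeness assumption and look for a
locally standard manifold whose orbit space has face poset~$\P(\G)$. By
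Theorem~\ref{tsteen}, one always exists. It can be chosen orientable, or
stably complex, exactly when the fundamental class of $\P(\G)$ is the
image of the fundamental class of a manifold of the same kind. In the last
section we show that these conditions hold for all orientable graphs of
valence at most seven and five respectively, and fail for some GKM-graph
of each larger valence. We also show that the exception $n=4$ in the main
theorem is necessary.

The tools are classical. Resolving singularities by acyclic blocks, with
obstructions in homology cobordism groups, goes back to
Cohen~\cite{cohe70} and Sullivan~\cite{sull71}, who also related
resolutions to Steenrod's problem. The closest earlier work on orbit
spaces is that of Davis~\cite{davi83,davi14}, who applied these ideas to
the chambers of reflection groups. Section~\ref{sacyc} gives a
self-contained smooth version for simplicial posets. The passage from
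stably complex to almost complex structures follows Kustarev's theorem on
quasitoric manifolds~\cite{kust09}. What we add is the resulting set of
criteria for torus graphs, with their sharp ranges. We do not solve the
realisation problem for GKM-graphs whose valence exceeds the rank of the
torus.

\section{Torus graphs and normal pseudomanifolds}\label{sgraph}
Throughout, $T$ is a torus of rank $n\ge2$, manifolds are smooth, and
(co)homology has integer coefficients unless others are shown.

A \emph{torus graph} is a finite connected $n$-valent graph $\G$ without
loops, with a label $\alpha(e)\in H^2(BT)$ on each oriented edge. The
labels of the edges leaving a vertex form a basis, and
$\alpha(\bar e)=\pm\alpha(e)$ for the reversed edge~$\bar e$. Moreover,
the other labels at the two ends of $e$ agree modulo $\alpha(e)$ under a
bijection, called the \emph{connection}. We call $\G$ a \emph{GKM-graph}
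if always $\alpha(\bar e)=-\alpha(e)$. It is \emph{orientable} if there
are signs $o(p)$ such that $o(p)\alpha(e)=-o(q)\alpha(\bar e)$ for each
edge $e$ from $p$ to~$q$. The algebra $H^*_T(\G)$ consists of the
$H^*(BT)$-valued functions on the vertices whose values at the ends of
each edge $e$ are congruent modulo~$\alpha(e)$. A \emph{face} is a
connected regular subgraph invariant under the connection. The faces,
ordered by reversed inclusion, form a poset~$\P(\G)$.

A finite poset $\P$ with a least element $\hat0$ is \emph{simplicial} if
all segments $[\hat0,\sigma]$ are boolean. We write $|\P|$ for the
corresponding cell complex, number the vertices by $1,\ldots,m$, and
denote the vertex set of $\sigma$ by~$V(\sigma)$. All maximal elements of
our posets have rank~$n$, and we put
\[
  c(\sigma)=n-\rank\sigma .
\]
Suppose that each element of rank $n-1$ lies under exactly two elements of
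rank~$n$. Then the elements of ranks $n$ and $n-1$ in $\P_{\ge\sigma}$ are
the vertices and edges of a $c(\sigma)$-valent graph~$\G_\sigma$. The
poset is a \emph{pseudomanifold} if $\G_{\hat0}$ is connected, and is
\emph{normal} if all $\G_\sigma$ are connected. An oriented pseudomanifold
has a fundamental class $[\P]\in H_{n-1}(|\P|)$.

A \emph{characteristic function} on $\P$ is a collection
$\lambda_1,\ldots,\lambda_m\in H_2(BT)$ such that
$\{\lambda_i\colon i\in V(\sigma)\}$ is a basis for each $\sigma$ of
rank~$n$. This is the same as a linear system of parameters in the face
ring~$\Z[\P]$. On a pseudomanifold it makes $\G_{\hat0}$ into a torus
graph $\G(\P,\lambda)$: the edge leaving $\sigma$ through the facet
opposite to $i$ is labelled by the element of the dual basis corresponding
to~$\lambda_i$. We shall use the following results.

\begin{theo}[{\cite[Th.~5.5, 6.9, 7.1, Prop.~7.6]{m-m-p}}]\label{tmmp}
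Let $\G$ be a torus graph and $\P=\P(\G)$.
\begin{itemize}
\item[(a)] $\P$ is a pseudomanifold, and $\G=\G(\P,\lambda)$ for a
characteristic function~$\lambda$. The graph $\G$ is orientable if and
only if $\P$ is.
\item[(b)] $H^*_T(\G)\cong\Z[\P]$, and a basis of $H^2(BT)$ corresponds to
a linear system of parameters.
\item[(c)] The face ring of $\P$ over a field is Cohen--Macaulay if and
only if the barycentric subdivision of $\P$ is Cohen--Macaulay over that
field.
\end{itemize}
\end{theo}

\begin{prop}\label{pnormal}
A simplicial poset is isomorphic to $\P(\G)$ for a torus graph $\G$ if and
only if it is a normal pseudomanifold admitting a characteristic function.
In this case $\P(\G(\P,\lambda))=\P$ for every such function~$\lambda$.
\end{prop}
\begin{proof}
If $\P=\P(\G)$, then $\G_\sigma$ is the face $\sigma$ itself, and so is
connected. Conversely, the connection of $\G(\P,\lambda)$ matches the
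edges opposite to the same vertex of~$\P$. Hence each $\G_\sigma$ is
invariant, and is a face if $\P$ is normal. Any set of edges at a vertex
of the graph is the set of edges of a unique $\G_\sigma$ at this vertex.
A face is determined by its edges at one vertex, so
$\sigma\mapsto\G_\sigma$ is an isomorphism of posets.
\end{proof}

\section{Orbit spaces and torus manifolds}\label{sorbit}
A \emph{torus manifold} is a closed connected $2n$-manifold with an
effective $T$-action having a fixed point. It is \emph{locally standard}
if it is locally isomorphic to $\C^n$ with the coordinatewise action, up
to automorphisms of~$T$. The orbit space is then a manifold with corners.
During our constructions faces may be empty or disconnected, so we use the
following notion.

\begin{defi}
A \emph{$\P$-manifold} is a compact $n$-manifold with corners $Q$ with
closed subsets $Q_\sigma$, $\sigma\in\P$, of the following local form.
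Each point is the origin of a chart
$\R^{c(\sigma)}\times\R_{\ge0}^{V(\sigma)}$, for some~$\sigma$, in which
$Q_\rho=\{x_i=0,\ i\in V(\rho)\}$ for $\rho\le\sigma$, and which misses
all other~$Q_\rho$. We say that $Q$ \emph{has face poset} $\P$ if all
$Q_\sigma$ are non-empty and connected. It is \emph{face-acyclic} if all
$Q_\sigma$, including $Q_{\hat0}=Q$, are acyclic.
\end{defi}

The facets of a $\P$-manifold have compatible
collars~\cite[\S2.1]{laur00}. Thus there are smooth functions
$r_1,\ldots,r_m\colon Q\to[0,1]$ such that for every set $I$ of vertices
\begin{equation}\label{ecollar}
  \{r_i<1\text{ for all }i\in I\}\cong
  \bigsqcup_{V(\sigma)=I}Q_\sigma\times[0,1)^I,
\end{equation}
where the $r_i$ are the coordinates on the second factor.

\begin{defi}
Let $\G=\G(\P,\lambda)$ with $\P=\P(\G)$. A locally standard torus
manifold $M$ \emph{realises} $\G$ if its orbit space $Q$ has face poset
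$\P$, and the preimage of each facet $Q_i$ is fixed by the
circle~$\lambda_i$.
\end{defi}

These circles orient the normal bundles of their fixed submanifolds. The
fixed points, invariant 2-spheres and tangent weights of $M$ then form the
graph $\G_M=\G$. Conversely, a locally standard $M$ with $\G_M=\G$
realises $\G$ provided that each face of $Q$ contains a vertex and has
connected 1-skeleton.

We recall a smooth form of the construction of Davis and
Januszkiewicz~\cite{da-ja91}. Let $Q$ have face poset~$\P$. Enlarge it to
an open manifold $Q^+$, and extend the $r_i$ so that
$Q=\{r_1\ge0,\ldots,r_m\ge0\}$. The equations
\[
  |z_i|^2=r_i(q),\qquad i=1,\ldots,m,
\]
have independent differentials on their solution set
$\mathcal Z\subset Q^+\times\C^m$. So $\mathcal Z$ is a closed
$T^m$-manifold with orbit space~$Q$. The kernel $K$ of the epimorphism
$T^m\to T$ given by $\lambda$ acts freely, and
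$M(Q,\lambda)=\mathcal Z/K$ realises~$\G$. The projection
$\pi\colon M(Q,\lambda)\to Q$ has a continuous section,
$z_i=\sqrt{r_i(q)}$. The equations also give an equivariant isomorphism
\begin{equation}\label{etangent}
  TM(Q,\lambda)\oplus\R^{2m-n}\cong\pi^*TQ\oplus L_1\oplus\dots\oplus L_m,
\end{equation}
where $L_i$ is the line bundle associated with the $i$th coordinate.

By a \emph{stably complex} $T$-manifold we mean one with an invariant
complex structure on $TM\oplus\R^{2s}$, the action on $\R^{2s}$ being
trivial.

\begin{lemm}\label{lstruct}
A locally standard torus manifold $M$ is orientable if and only if its
orbit space $Q$ is. If $M$ is stably complex, then so is~$Q$. If $Q$ is
stably complex, then so is $M(Q,\lambda)$.
\end{lemm}
\begin{proof}
The free part $M^\circ$ is a principal $T$-bundle over the interior
$Q^\circ$, its complement has codimension two, and
$(TM^\circ)/T\cong TQ^\circ\oplus\R^n$. This gives the first two
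statements. The third follows from~\eqref{etangent}.
\end{proof}

\begin{lemm}[compare~\cite{kust09}]\label{lalmost}
If $Q$ is stably complex and $\G$ is a GKM-graph, then $M=M(Q,\lambda)$
has an invariant almost complex structure whose weights are the labels
of~$\G$.
\end{lemm}
\begin{proof}
Let $J$ be the complex structure on $TM\oplus\R^{2s}$ given
by~\eqref{etangent}. Its non-zero weights are the labels of~$\G$. At a
fixed point $p$ it preserves $\R^{2s}$. Let $o(p)=\pm1$ compare the
resulting orientation with that of the standard structure~$J_0$. Let $S$
be the sphere corresponding to an edge $e$ from $p$ to~$q$. The bundle
$TS\oplus\R^{2s}$ is the part of $(TM\oplus\R^{2s})|_S$ fixed by
$\ker\alpha(e)$. It is therefore complex, and this orients~$S$. The
weights of the oriented sphere at its poles are $o(p)\alpha(e)$ and
$o(q)\alpha(\bar e)$, and they are opposite. Hence $o(p)=o(q)$, and $o$ is
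constant. After adding a summand $\R^2$ with the conjugate structure, if
necessary, we have $o=1$.

We deform $J$ to the form $J'\oplus J_0$. A triangulation of $Q$ and the
section of $\pi$ decompose $M$ into equivariant cells
$T/T_\sigma\times D^j$, where $T_\sigma$ is the stabiliser over the
interior of $Q_\sigma$ and $j\le k=c(\sigma)$. Over $D^j$ the bundle is
$U\oplus\R^{2k}\oplus\R^{2s}$, where $U$ is a sum of pairwise
non-isomorphic irreducible real 2-dimensional representations
of~$T_\sigma$. So $J$ is constant on $U$, and is otherwise a map
$D^j\to\J_{k+s}$, where $\J_k=GL_{2k}(\R)/GL_k(\C)$. If $J$ has the
required form on the boundary of the cell, the obstruction to deforming it
lies in $\pi_j(\J_{k+s},\J_k)$. For $k\ge1$ this pair is
$(2k-1)$-connected, because of the homotopy fibrations
$\J_l\to\J_{l+1}\to S^{2l}$, and the obstruction vanishes. For $k=0$ it
vanishes since $o=1$. Induction over the cells gives a continuous
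invariant~$J'$, which we approximate by a smooth invariant one. The
weights do not change under these deformations.
\end{proof}

\section{Gorenstein* posets and acyclic faces}\label{sacyc}
A simplicial poset $\P$ is \emph{Gorenstein*} (over $\Z$) if the order
complex of $\P_{>\rho}$ has the homology of $S^{c(\rho)-1}$ for every
$\rho$, including $\rho=\hat0$. Such a poset is an orientable normal
pseudomanifold. Denote by $[\tau:\sigma]$ the incidence numbers given by
the numbering of the vertices. Let $C_\rho$ be the chain complex with
basis $\P_{\ge\rho}$, in which $\sigma$ has degree $c(\sigma)$ and
boundary $\sum_\tau[\tau:\sigma]\tau$. This is the augmented cochain
complex of the simplicial poset $\P_{\ge\rho}$ with reversed grading. If
$\P$ is Gorenstein*, its homology is $\Z$, concentrated in degree zero.

\begin{theo}\label{tacyc}
Every Gorenstein* simplicial poset $\P$ of rank $n$ is the face poset of a
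face-acyclic manifold with corners~$Q$. If $n\ne4$, then $Q$ can be chosen
contractible.
\end{theo}

We build $Q$ by attaching handles. Put
\[
  D_\sigma=\{x\in\R^{V(\sigma)}_{\ge0}\colon|x|\le1\},\qquad
  S_\sigma=\{x\in D_\sigma\colon|x|=1\}.
\]
The $k$th stage $X^k$ will be an oriented manifold with corners. It has
faces $X^k_\rho$, $\rho\in\P$, and one more facet $F^k$, the \emph{free
boundary}. The intersection $F^k_\rho=F^k\cap X^k_\rho$ will be empty for
$c(\rho)\le k$. We orient $F^k$ as part of the boundary of~$X^k$. We
orient $F^k_\rho$ so that the normal coordinates $x_i$, $i\in V(\rho)$, in
increasing order, followed by $F^k_\rho$, give the orientation of~$F^k$.

Let $X^0$ be the disjoint union of the $D_\sigma$ with $c(\sigma)=0$,
oriented according to an orientation of $\P$, and let $F^0$ be the union
of the~$S_\sigma$. We regard these pieces as $W_\sigma\times D_\sigma$,
where $W_\sigma$ is an oriented point.

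Suppose that $X^{k-1}$ is constructed. The faces
$N_\sigma=F^{k-1}_\sigma$ with $c(\sigma)=k$ are disjoint closed oriented
$(k-1)$-manifolds. Collars give them disjoint neighbourhoods
$N_\sigma\times D_\sigma$ in~$F^{k-1}$. Given compact oriented manifolds
$W_\sigma$ with $\partial W_\sigma=N_\sigma$, we form $X^k$ by attaching
$W_\sigma\times D_\sigma$ along $N_\sigma\times D_\sigma$ and
straightening the angle along $N_\sigma\times S_\sigma$. For
$\rho\le\sigma$ the face indexed by $\rho$ acquires the part
$\{x_i=0,\ i\in V(\rho)\}$ of the handle. In the free boundary,
$N_\sigma\times D_\sigma$ is replaced by $W_\sigma\times S_\sigma$. If the
process reaches $k=n$, the free boundary disappears and $Q=X^n$ is a
$\P$-manifold.

Two incidence relations can be read off from the construction. In both,
the orientations are correct up to a sign depending only on $n$ and~$k$.
\begin{itemize}
\item[(i)] Let $c(\sigma)=k$ and $c(\tau)=k-1$. If $\tau>\sigma$, then
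$N_\sigma$ meets the handle of $\tau$ in one parallel copy of $W_\tau$,
with orientation $[\tau:\sigma]$. Otherwise it misses that handle.
\item[(ii)] If $c(\rho)=k+1$, then $F^{k-1}_\rho$ is a $k$-manifold whose
boundary is the union of the $[\sigma:\rho]N_\sigma$ over the elements
$\sigma$ covering~$\rho$.
\end{itemize}

\begin{lemm}\label{lfree}
If $c(\rho)>k$, then the inclusion $F^k_\rho\subset X^k_\rho$ is a
homotopy equivalence.
\end{lemm}
\begin{proof}
For $\sigma>\rho$ let $S'\subset D'$ be the parts of
$S_\sigma\subset D_\sigma$ on which the coordinates from $V(\rho)$ vanish.
At least one coordinate remains, so $S'$ is contractible and is a
deformation retract of~$D'$. This settles the case $k=0$. For $k>0$, the
space $X^k_\rho$ is glued from $X^{k-1}_\rho$ and the pieces
$W_\sigma\times D'$ along $N_\sigma\times D'$. The space $F^k_\rho$ is
glued from a deformation retract of $F^{k-1}_\rho$ and the pieces
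$W_\sigma\times S'$ along $N_\sigma\times S'$. The statement follows by
induction from the gluing lemma for homotopy equivalences.
\end{proof}

\begin{lemm}\label{lconn}
Let $k\ge2$, and suppose that $X^{k-1}$ has been built with all $W_\tau$
acyclic. Then $\widetilde H_i(F^{k-1}_\rho)=0$ for $i<k-1$ and
$c(\rho)\ge k$. In particular, each $N_\sigma$ with $c(\sigma)=k$ is a
homology sphere.
\end{lemm}
\begin{proof}
By Lefschetz duality, $H_*(W_\tau,\partial W_\tau)$ is $\Z$ in degree
$c(\tau)$ and zero otherwise. So the filtration by the $X^j_\rho$ computes
the homology of $X^{k-1}_\rho$ from a chain complex with one generator for
each $\tau\ge\rho$ with $c(\tau)\le k-1$. By~(i), this is the part of
$C_\rho$ in degrees at most $k-1$. Hence
$\widetilde H_i(X^{k-1}_\rho)=0$ for $i<k-1$, and Lemma~\ref{lfree}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tacyc}]
We show by induction that $X^k$ can be built with all $W_\sigma$ acyclic.
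For $k=1$ each $N_\sigma$ consists of two points. They have opposite signs
because $\P$ is oriented, and we take an interval for~$W_\sigma$. For
$k=2,3$ each $N_\sigma$ is a sphere by Lemma~\ref{lconn}, and we take a
disc.

Let $k\ge4$. Denote by $\Theta$ the abelian group of smooth oriented
homology $(k-1)$-spheres under connected sum, modulo homology cobordism.
A homology sphere is zero in $\Theta$ if and only if it bounds an acyclic
manifold. Consider the chain
\[
  z=\sum_{c(\sigma)=k}[N_\sigma]\,\sigma
\]
in the augmented chain complex of $\P$ with coefficients in~$\Theta$.

We claim that $z$ is a cycle. Let $c(\rho)=k+1$ and $F=F^{k-1}_\rho$. Join
the $b$ boundary components of $F$ by $b-1$ disjoint arcs, in the pattern
of a tree, and remove neighbourhoods of these arcs. By~(ii), the boundary
of the resulting manifold $F'$ is the connected sum of the
$[\sigma:\rho]N_\sigma$. The homology of $(F,F')$ is $\Z^{b-1}$,
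concentrated in degree $k-1$, and is generated by the classes of the
boundary components of~$F$. Lemma~\ref{lconn} therefore gives
$\widetilde H_i(F')=0$ for $i<k-1$. Also
$H_{k-1}(F')\cong H^1(F',\partial F')=0$, as $\partial F'$ is connected.
So $F'$ is acyclic, and the coefficient of $\rho$ in $\partial z$ is zero.

The cycle $z$ has dimension $n-k-1$, and $|\P|$ has the homology of
$S^{n-1}$. Hence $z=\partial\sum_\tau[Y_\tau]\tau$ for some homology
spheres $Y_\tau$, where $c(\tau)=k-1$. (For $k=n$ this only says that the
augmentation is surjective.) Now go back one step, and replace each
$W_\tau$ by its interior connected sum with $\pm Y_\tau$, the sign being
the same for all~$\tau$. The new $W_\tau$ is acyclic and has the same
boundary. By~(i), the chain $z$ changes by
$\pm\partial\sum_\tau[Y_\tau]\tau$, so for one choice of the sign it
becomes zero. Then every $N_\sigma$ bounds an acyclic manifold~$W_\sigma$,
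which completes the induction.

The face $Q_\sigma$ of $Q=X^n$ is the union of $X^{c(\sigma)-1}_\sigma$
and $W_\sigma$ along $N_\sigma$. By Lemma~\ref{lfree} it is homotopy
equivalent to~$W_\sigma$. So $Q$ is face-acyclic, and it is contractible
for $n\le3$. For $n\ge5$ we use Kervaire's theorem~\cite[Th.~3]{kerv69}:
a smooth homology sphere of dimension at least four bounds a contractible
manifold after connected sum with a suitable homotopy sphere. At the last
step we add this homotopy sphere to one $W_\tau$ with $\rank\tau=1$, and
take $W_{\hat0}$ contractible.
\end{proof}

\section{Manifolds with vanishing odd degree cohomology}\label{smain}
In this section torus manifolds are oriented. We need the following
results of Masuda and Panov.

\begin{theo}[{\cite{ma-pa06}, see also \cite[Ex.~3.3]{m-m-p}}]\label{tmp}
A torus manifold $M$ has $H^{odd}(M)=0$ if and only if it is locally
standard and its orbit space is face-acyclic. In this case $H^*_T(M)$ is a
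free $H^*(BT)$-module, isomorphic to $H^*_T(\G_M)$, and the preimage of
each face is again a torus manifold with vanishing odd degree cohomology.
\end{theo}

In particular, the graph of each face is non-empty, and it is connected
because its equivariant cohomology in degree zero is~$\Z$. So such an $M$
realises $\G_M$ in the sense of Section~\ref{sorbit}.

\begin{theo}\label{tmain}
The following conditions on a torus graph $\G$ of valence $n$ are
equivalent:
\begin{itemize}
\item[(a)] $\G$ is the graph of a torus manifold $M$ with $H^{odd}(M)=0$;
\item[(b)] $\G$ is orientable and $H^*_T(\G)$ is a free $H^*(BT)$-module;
\item[(c)] $\P(\G)$ is Gorenstein*.
\end{itemize}
If they hold, then $M$ can be chosen stably complex, and almost complex if
$\G$ is a GKM-graph. If $n\ne4$, it can in addition be chosen simply
connected.
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). Freeness is part of Theorem~\ref{tmp}. To orient
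$\G$, compare at each fixed point the orientation of $M$ with the one
given by the weights~\cite[Prop.~7.4]{m-m-p}.

(b)$\Rightarrow$(c). Put $\P=\P(\G)$. By Theorem~\ref{tmmp}~(b), the face
ring of $\P$ over any field is free over a linear system of parameters,
and so is Cohen--Macaulay. By part~(c) of that theorem, the barycentric
subdivision of $\P$ is Cohen--Macaulay over every field. The order complex
of $\P_{>\rho}$ is a link in this subdivision. By Reisner's
theorem~\cite[Ch.~II]{stan96}, its reduced homology vanishes below the top
degree over every field, and hence over~$\Z$. Since $\P$ is orientable and
normal, the top reduced homology group is~$\Z$.

(c)$\Rightarrow$(a). Write $\G=\G(\P,\lambda)$, take $Q$ from
Theorem~\ref{tacyc}, and put $M=M(Q,\lambda)$. Then $M$ realises $\G$, and
$H^{odd}(M)=0$ by Theorem~\ref{tmp}.

As $Q$ is acyclic, its tangent bundle is stably trivial. The complex
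structures are now provided by Lemmas~\ref{lstruct} and~\ref{lalmost}. The
free part of $M$ is $Q^\circ\times T$, and its complement has codimension
two. So $\pi_1(Q)\times\pi_1(T)$ maps onto $\pi_1(M)$. The second factor
maps trivially, since an orbit can be moved to a fixed point. Thus $M$ is
simply connected if $Q$ is contractible.
\end{proof}

\section{Steenrod's problem}\label{ssteen}
A homology class of a space is \emph{representable} by manifolds of a
given kind if it is the image of the fundamental class of a closed
manifold of that kind under a continuous map. Steenrod's problem asks
which classes are representable. By Thom's theorem~\cite{thom54}, every
class with $\Z/2$ coefficients is representable by a smooth manifold.

\begin{theo}\label{tsteen}
Let $\G$ be a torus graph and $\P=\P(\G)$.
\begin{itemize}
\item[(a)] $\G$ is realised by a torus manifold, possibly non-orientable.
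\item[(b)] $\G$ is realised by an orientable torus manifold if and only if
it is orientable and $[\P]$ is representable by an oriented manifold.
\item[(c)] $\G$ is realised by a stably complex torus manifold if and only
if it is orientable and $[\P]$ is representable by a stably complex
manifold. For a GKM-graph the torus manifold can then be chosen almost
complex.
\end{itemize}
\end{theo}
\begin{proof}
By Lemmas~\ref{lstruct} and~\ref{lalmost}, we have to decide when $\P$ is
the face poset of an arbitrary, oriented or stably complex manifold with
corners~$Q$.

Suppose that $Q$ is given, with functions $r_i$ as in~\eqref{ecollar}. The
equation $-\sum_i\log r_i=1$ defines a closed hypersurface $N$ in
$Q^\circ$ with trivial normal bundle. It inherits an orientation or a
stably complex structure from~$Q$. For $x\in N$ put
$I=\{i\colon r_i(x)<1\}$. Then $x$ lies in the piece of~\eqref{ecollar}
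indexed by a unique~$\sigma$. We map $x$ to the point of the simplex
$\sigma$ with barycentric coordinates $-\log r_i(x)$. The resulting map
$N\to|\P|$ is continuous, and is a homeomorphism over each open
$(n-1)$-simplex. So the image of $[N]$ is a cycle with all coefficients
$\pm1$, that is, a fundamental class. This proves necessity.

Conversely, let $f\colon N\to|\P|$ represent the fundamental class, taken
modulo two in case~(a). We first construct a $\P$-manifold. Let
$\mathcal C$ be the cone over $|\P|$, glued from the orthants
$\R_{\ge0}^{V(\sigma)}$. It has coordinate functions $t_1,\ldots,t_m$, and
$|\P|=\{\sum t_i=1\}$. Fix a vertex $v\in|\P|$, put $Z=N\times[0,1]$, and
define $\Phi\colon Z\to\mathcal C$ by
\[
  \Phi(x,s)=\begin{cases}(1-2s)f(x)&\text{if }s\le1/2,\\
  (2s-1)v&\text{if }s\ge1/2.\end{cases}
\]
Let $\delta=1/(5n)$. Choose smooth functions $g_i$ on $Z$ with
$|g_i-t_i\Phi|<\delta$. By Sard's theorem there are numbers
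$\varepsilon_i\in(2\delta,3\delta)$ such that $(\varepsilon_i)_{i\in I}$
is a regular value of $(g_i)_{i\in I}$ for every~$I$. Put
\[
  Q=\{z\in Z\colon g_i(z)\le\varepsilon_i\text{ for all }i\}.
\]
At each point of $\partial Z$ some $t_i\Phi$ is at least $5\delta$, so $Q$
misses~$\partial Z$. Thus $Q$ is a compact manifold with corners, and it
is oriented or stably complex if $N$ is. Let $z\in Q$, and put
$I=\{i\colon g_i(z)=\varepsilon_i\}$. Then $t_i\Phi(z)>0$ for $i\in I$, so
the smallest orthant containing $\Phi(z)$ has a unique face $\sigma$ with
$V(\sigma)=I$. Declaring that $z\in Q_\rho$ if and only if $\rho\le\sigma$
makes $Q$ a $\P$-manifold.

Let $\rank\sigma=n$. The finite set $Q_\sigma$ is the set of solutions of
$g_i=\varepsilon_i$, $i\in V(\sigma)$, in the preimage of the open orthant
of~$\sigma$. During the linear homotopy from $g_i$ to $t_i\Phi$ the
solutions satisfy $\delta\le t_i\Phi\le4\delta$. They therefore stay in a
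compact part of this preimage, away from~$\partial Z$. So the number of
points of $Q_\sigma$, counted with signs, is the degree of $f$ over
$\sigma$, which is~$\pm1$. In case~(a) the number of points is odd.

It remains to make the faces connected. Let $p\ne q$ be points in the
relative interior of $Q_\sigma$, where $\sigma\ne\hat0$. Take disjoint
charts $\R^{c(\sigma)}\times\R^{V(\sigma)}_{\ge0}$ centred at these
points. Delete $p$ and $q$, and identify the punctured unit balls by
$x\mapsto(1-|x|)x/|x|$. The result is a $\P$-manifold in which only the
faces $Q_\rho$ with $\rho\le\sigma$ have changed. After rounding corners,
this operation attaches a 1-handle to~$Q$. An orientation or a stably
complex structure extends over the handle if the two charts have opposite
orientations. For $c(\sigma)>0$ we can always arrange this, by a
reflection of $\R^{c(\sigma)}$.

We apply the operation in order of increasing $c(\sigma)$. For
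$c(\sigma)=0$ we cancel pairs of points of opposite signs, or arbitrary
pairs in case~(a), until $Q_\sigma$ is one point. From then on all faces
are non-empty. For $c(\sigma)=1$ the face $Q_\sigma$ has exactly two
boundary points, so it consists of an arc and some circles. We join each
circle to the arc. For $2\le c(\sigma)<n$ we join the components of
$Q_\sigma$ to each other. Now $\partial Q$ is connected, because $\G$ is.
Discarding the closed components of $Q$ leaves a manifold with face
poset~$\P$.
\end{proof}

\section{Non-realisable graphs}\label{sexam}
We first observe that the GKM condition places no restriction on the
topology of~$|\P(\G)|$ beyond orientability.

\begin{lemm}\label{lgkm}
Every orientable normal pseudomanifold has a subdivision of the form
$\P(\G)$, where $\G$ is a GKM-graph.
\end{lemm}
\begin{proof}
Let $u_1,\ldots,u_n$ be a basis of $H_2(BT)$. In the barycentric
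subdivision assign $u_i$ to the barycentres of elements of rank~$i$.
Ordering vertices by rank and comparing with the orientation, we give each
maximal simplex a sign. Adjacent simplices have opposite signs. Replace
each negative simplex by the boundary of the cross-polytope with vertices
$\pm u_1,\ldots,\pm u_n$, with the facet $\{u_1,\ldots,u_n\}$ removed.
This is a subdivision, hence is normal, and it carries a characteristic
function. The two vertices opposite to any $(n-2)$-simplex now have labels
$u_i$ and~$-u_i$ for some~$i$. So $\alpha(\bar e)=-\alpha(e)$, and
Proposition~\ref{pnormal} finishes the proof.
\end{proof}

\begin{theo}\label{tsharp}
\begin{itemize}
\item[(a)] Every orientable torus graph of valence $n\le7$ is realised by
an orientable torus manifold. For each $n\ge8$ there is a GKM-graph which
is not.
\item[(b)] Every orientable torus graph of valence $n\le5$ is realised by
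a stably complex torus manifold. For each $n\ge6$ there is a GKM-graph
which is realised by an orientable torus manifold, but not by a stably
complex one.
\end{itemize}
\end{theo}
\begin{proof}
Every integral homology class of dimension at most six is representable by
an oriented manifold, while some 7-dimensional class of a finite complex
is not; see~\cite{thom54} and~\cite[Ch.~IV, \S7]{rudy98}. Closed oriented
manifolds of dimension at most four are stably complex, since the only
obstruction is the integral class $W_3$, which vanishes for them. The
positive statements thus follow from Theorem~\ref{tsteen}.

The suspension of a normal pseudomanifold is normal. By the suspension
isomorphism in reduced bordism, its fundamental class is representable if
and only if the original one is. In view of Lemma~\ref{lgkm}, it is enough
to find one pseudomanifold of dimension seven for~(a), and one of
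dimension five for~(b).

For~(a), take a simplicial cycle in a non-representable 7-dimensional
class. Glue its simplices, taken with multiplicities, along cancelling
pairs of facets, and make no other identifications. This gives a disjoint
union of oriented normal pseudomanifolds whose total fundamental class
maps to the given class. The fundamental class of at least one of them is
not representable.

For~(b), triangulate the oriented 5-manifold $SU(3)/SO(3)$. It has a class
$x$ of degree two modulo~2 with $Sq^2Sq^1x\ne0$. On a closed stably
complex 5-manifold $N$ we have $w_1=w_3=0$. Wu's formula then gives
\[
  Sq^2Sq^1y=w_2\,Sq^1y=Sq^1(w_2y)+w_3y=0
\]
for every $y\in H^2(N;\Z/2)$. So there is no map $N\to SU(3)/SO(3)$ of
degree one.
\end{proof}

\begin{rema}
The negative statements concern realisation as defined in
Section~\ref{sorbit}. They do not exclude actions which are not locally
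standard, or orbit spaces with a different face poset.
\end{rema}

Finally, the restriction $n\ne4$ in Theorem~\ref{tmain} cannot be removed.

\begin{exam}
Let $\Sigma$ be the Poincar\'e homology sphere. By Lemma~\ref{lgkm}, there
is a 4-valent GKM-graph $\G$ with $|\P(\G)|=\Sigma$. By
Theorem~\ref{tmain}, it is the graph of an almost complex torus manifold
of dimension eight with vanishing odd degree cohomology. We claim that no
torus manifold $M$ with $\G_M=\G$ and $H^{odd}(M)=0$ is simply connected.

Otherwise the orbit space $Q$ would be simply connected and face-acyclic,
and hence contractible. Its 2-faces are discs, and each facet is a
homology 3-sphere with an open ball removed. Replacing the facets by balls
turns $\partial Q$ into the cell decomposition dual to~$\P(\G)$. Thus
$\partial Q=\Sigma\mathbin{\#}Y$ for a homology sphere~$Y$. Round the
corners of $Q$ and attach a 3-handle along the separating 2-sphere. This
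gives a simply connected homology cobordism between $\Sigma$ and~$-Y$. Its
double along $Y$ is a smooth simply connected homology cobordism from
$\Sigma$ to itself. By a theorem of Taubes~\cite[Prop.~1.7]{taub87}, no
such cobordism exists.
\end{exam}

\end{document}
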